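\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\title{Exceptional $\bQ$-Fano 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\roundup}[1]{\lceil{#1}\rceil}
\newcommand{\rounddown}[1]{\lfloor{#1}\rfloor}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{remark}
\newtheorem{Prbm}{\bf Problem}

\numberwithin{equation}{section}

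\begin{document}

\begin{abstract}
We prove that exceptional Fano 3-folds with terminal singularities
exist. Every quasi-smooth complete intersection
$X_{12,14}\subset\bP(2,3,4,5,6,7)$ has $\alpha$-invariant greater
than $1$, and a general one has $\alpha$-invariant exactly $2$.
\end{abstract}
\maketitle

\section{\bf Introduction}

We work over $\bC$. By a {\it Fano variety} we mean a projective klt
variety $X$ with $-K_X$ ample. It is {\it $\bQ$-Fano} if, in
addition, it is terminal, $\bQ$-factorial and of Picard number one.
The {\it $\alpha$-invariant}, or global log canonical threshold, of
$X$ is
$$\alpha(X):=\inf\{\lct(X,D)\mid 0\leq D\sim_{\bQ}-K_X\}.$$
One calls $X$ {\it exceptional} if $(X,D)$ is klt for every such
$D$. By a theorem of Birkar \cite{B2}, this is equivalent to
$\alpha(X)>1$.

Exceptional Fano varieties are those on which complements cannot be
obtained by lifting from a non-klt center. They have to be treated
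separately in the theory of complements (see \cite{B1}). Many klt
examples are known, thanks to Johnson--Koll\'ar \cite{JK},
Cheltsov--Park--Shramov \cite{CPS}, Totaro \cite{Tot},
Esser--Liu--Wang \cite{ELW} and Cuadros Valle--Lope Vicente
\cite{CL}. However, the Fano varieties that the Minimal Model Program
produces from smooth varieties are terminal. In dimension at most two
these are smooth and have an anti-canonical divisor, so none of them
is exceptional. This leads to the following:

\begin{Prbm}\label{P}
Is there an exceptional Fano 3-fold with terminal singularities?
\end{Prbm}

Such a 3-fold must have $|-K_X|=\emptyset$. This rules out all
Gorenstein Fano 3-folds, as well as the 95 families of weighted
hypersurfaces of index one. Indeed very few $\bQ$-Fano 3-folds with
$|-K_X|=\emptyset$ are known (see \cite{CJ}). The simplest is the
complete intersection
$$X_{12,14}\subset \bP(2,3,4,5,6,7),$$
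No.~60 in Iano-Fletcher's list \cite[16.7]{IF}.

Kim, Okada and Won \cite[Theorem 1.4]{KOW} studied general members of
the 18 singular birationally rigid families in that list. They proved
$\alpha=1$ for 17 of them. For No.~60 they proved $\alpha\geq 1$ and
left the value undetermined. Recent work (see \cite{Ok}, \cite{WCI})
shows that all quasi-smooth members of the list are K-stable, which
is weaker than being exceptional. As far as we know, Problem \ref{P}
has remained open.

We answer Problem \ref{P} and find the missing value.

\begin{thm}\label{main}
Let $X=X_{12,14}\subset\bP(2,3,4,5,6,7)$ be a quasi-smooth complete
intersection. Then:
\begin{itemize}
\item[(i)] $X$ is an exceptional $\bQ$-Fano 3-fold, and
$1<\alpha(X)\leq 2$;
\item[(ii)] if $X$ is general, then $\alpha(X)=2$.
\end{itemize}
\end{thm}

\begin{rem}
Generality is needed in (ii): Example \ref{special} gives a
quasi-smooth member with $\alpha\leq \frac{11}{6}$. On the other
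hand, $\alpha(X)>2$ would force $|-2K_X|=\emptyset$. So $2$ is the
largest $\alpha$-invariant of a $\bQ$-Fano 3-fold outside the 23
numerical types with $h^0(-2K_X)=0$ listed in \cite[Theorem 3.5]{CC}.
We do not treat those types.
\end{rem}

In higher dimensions terminal weighted hypersurfaces can have larger
weights, and an elementary estimate of Johnson--Koll\'ar type is
enough to produce examples. Combined with Theorem \ref{main}, this
gives:

\begin{cor}\label{all}
An exceptional $\bQ$-Fano variety of dimension $n\geq 1$ exists if
and only if $n\geq 3$.
\end{cor}

All our examples are singular. We do not know whether a Fano manifold
can be exceptional.

The usual way to bound $\alpha(X)$ from below, followed in
\cite{KOW}, is to estimate multiplicities at every point of $X$. We
make no estimate at smooth points. Instead we use the vanishing of
$h^0(-K_X)$ itself: a log canonical center of small threshold, along
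which $K_X$ is Cartier, would carry an anti-canonical section that
lifts to $X$. This is {\bf Theorem} \ref{key}. It reduces Theorem
\ref{main} to a study of the ten singular points of $X$.

Section 2 collects the results we quote and two multiplicity lemmas.
Section 3 proves the reduction to non-Gorenstein points, and Section
4 applies it to $X_{12,14}$. The examples of dimension at least four
are in the Appendix.

\section{\bf Preliminaries}

\begin{setup}{\bf Convention.}
We use the terminology of \cite{KM}. On a Fano variety $X$ we fix a
canonical divisor $K_X$ and put $A:=-K_X$. For a point $P\in X$, set
$$\alpha_P(X):=\inf\{\lct_P(X,D)\mid 0\leq D\sim_{\bQ}A\}.$$
Three standard facts about effective $\bQ$-divisors on a smooth germ
$P\in V$ will be used freely.
\begin{itemize}
\item[$\cdot$] If $\mult_PD\leq 1$, then $(V,D)$ is lc at $P$
(\cite[Lemma 8.10]{Kol97}).
\item[$\cdot$] Let $S\ni P$ be a smooth divisor which is not a
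component of $D$. If $(S,D|_S)$ is klt (resp. lc) at $P$, then so is
$(V,D)$. This is inversion of adjunction \cite[Theorem 5.50]{KM},
applied to $(1-\varepsilon)D$ in the lc case.
\item[$\cdot$] The set of $D$ with $(V,D)$ lc at $P$ is convex.
\end{itemize}
\end{setup}

\begin{setup}\label{quoted}{\bf Quoted results.}
Let $X$ be a Fano variety.
\begin{itemize}
\item[(a)] (\cite[Theorem 1.7]{B2}) If $\alpha(X)\leq 1$, then
$\alpha(X)=\lct(X,D)$ for some effective $D\sim_{\bQ}A$.

\item[(b)] (Tie breaking, \cite[8.7]{Kol07}) Let
$0\leq\Delta\sim_{\bQ}cA$ with $(X,\Delta)$ lc, and let $W$ be a
minimal lc center. Then there is $0\leq \Delta'\sim_{\bQ}c'A$, with
$c'$ arbitrarily close to $c$, such that $(X,\Delta')$ is lc and $W$
is its only lc center.

\item[(c)] (Subadjunction, \cite[Theorem 1.6]{K97},
\cite[Theorem 1]{K98}) A minimal lc center $W$ of an lc pair
$(X,\Delta)$ is normal. For every rational $\varepsilon>0$ there is
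$B_W\geq 0$ such that $(W,B_W)$ is klt and
$$(K_X+\Delta+\varepsilon A)|_W\sim_{\bQ}K_W+B_W.$$

\item[(d)] (\cite[Theorem 3.1]{K00}) Let $(W,B_W)$ be a projective
klt pair with $\dim W\leq 2$. If $L$ is a nef Cartier divisor and
$L-(K_W+B_W)$ is nef and big, then $H^0(W,L)\neq 0$.
\end{itemize}
\end{setup}

\begin{setup}\label{charts}{\bf Orbifold charts.}
Let $X$ be a weighted complete intersection of dimension at least
$3$, with affine cone $\hat X$ and graded coordinate ring $R$. Assume
that $X$ is {\it quasi-smooth}: the differentials of its equations
are independent at each point of $\hat X\setminus\{0\}$. Assume also
that $\bC^*$ acts freely on $\hat X$ in codimension one, and that the
sum of the weights exceeds the sum of the degrees by $1$. Then
$\OO_X(A)\cong\OO_X(1)$ and $H^0(X,mA)=R_m$ (see \cite{IF}). By
\cite[XI, Corollaire 3.14]{SGA2}, $R$ is factorial. Hence every
effective Weil divisor on $X$ is cut out by a homogeneous element of
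$R$, and $\operatorname{Cl}(X)=\bZ A$.

Given $P\in X$, choose a coordinate which does not vanish at $P$ and
set it equal to $1$. This cuts out a smooth germ $V\subset\hat X$ at
a point over $P$, again denoted by $P$. The germ of $X$ is $V/\mu_r$,
where $\mu_r\subset\bC^*$ is the stabilizer. We write $\tilde Z$ for
the pull-back to $V$ of a divisor or a cycle $Z$, and put
$$\mult_PZ:=\mult_P\tilde Z,\qquad \ord_Pf:=\ord_P(f|_V)
\quad (f\in R).$$
The pair $(X,D)$ is klt (resp. lc) at $P$ if and only if
$(V,\tilde D)$ is (\cite[Proposition 5.20]{KM}).

Suppose now that $\dim X=3$ and that only finitely many points have
$r>1$. Let $C$ be an effective 1-cycle, and let $f\in R_d$ vanish on
no component of $C$. The local intersection number on $V$ is $r$
times that on $X$. Therefore
\begin{equation}\label{bez}
\ord_Pf\cdot\mult_PC\leq (\{f|_V=0\}\cdot\tilde C)_P\leq
rd\,(A\cdot C).
\end{equation}
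\end{setup}

The next lemma is a form of the method of isolating classes of
Corti--Pukhlikov--Reid \cite{CPR}; compare \cite[Section 2]{KOW}.

\begin{lem}\label{isol}
Let $X$ be a 3-fold as in \ref{charts} and let $P\in X$. Assume that
$P$ is an isolated common zero on $X$ of homogeneous elements
$f_1,\dots,f_k\in R$, and that $\deg f_i\leq\theta\cdot\ord_Pf_i$ for
all $i$. Let $S\in|dA|$ be a prime divisor with $e:=\mult_PS>0$. Then
every effective $D\sim_{\bQ}A$ satisfies
$$\mult_PD\leq\max\Big\{\frac{e}{d},\ \frac{r\theta d}{e}A^3\Big\}.$$
\end{lem}
\begin{proof}
On each irreducible curve through $P$, some $f_i$ does not vanish
identically. So \eqref{bez} gives $\mult_PC\leq r\theta(A\cdot C)$
for every effective 1-cycle $C$.

Write $D=\frac{\lambda}{d}S+D'$, where $D'\geq 0$ does not contain
$S$. Then $D'\sim_{\bQ}(1-\lambda)A$ and $0\leq\lambda\leq 1$. Taking
$C=D'\cdot S$, we get
$$e\cdot\mult_PD'\leq\mult_P(D'\cdot S)\leq (1-\lambda)r\theta dA^3.$$
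Thus $\mult_PD\leq\lambda\frac{e}{d}+(1-\lambda)\frac{r\theta d}{e}A^3$.
\end{proof}

We also need the following well-known borderline case.

\begin{lem}\label{one}
Let $D$ be an effective $\bQ$-divisor on a smooth 3-fold germ
$P\in V$. If $\rounddown{D}=0$ and $\mult_PD\leq 1$, then $(V,D)$ is
klt at $P$.
\end{lem}
\begin{proof}
Let $T$ be a general hyperplane section through $P$. Then
$m:=\mult_P(D|_T)\leq 1$. Bertini's theorem outside $P$ gives
$\rounddown{D|_T}=0$. The blow-up of $P\in T$ has discrepancy
$1-m\geq 0$, and the strict transform of $D|_T$ has multiplicity at
most $m$ at each point over $P$. By induction all exceptional
divisors over $P$ have non-negative discrepancy. So $(T,D|_T)$ is klt
at $P$, and inversion of adjunction applies.
\end{proof}

\section{\bf The key theorem}

Lifting sections from a minimal lc center is the technique by which
Ambro \cite{Ambro} and Kawamata \cite{K00} find good divisors on Fano
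varieties. We apply it to an empty linear system, in order to locate
the center. Since $-K_X$ is only a Weil divisor, we express its
sections by round-ups on a resolution, as in \cite[Section 2]{Chen}.

\begin{thm}\label{key}
Let $X$ be a Fano 3-fold with $|-K_X|=\emptyset$. Let
$D\sim_{\bQ}-K_X$ be effective, and assume that $c:=\lct(X,D)<2$.
Then every lc center of $(X,cD)$ contains a point at which $K_X$ is
not Cartier.
\end{thm}
\begin{proof}
It is enough to treat a minimal lc center $W$. Suppose that $A=-K_X$
is Cartier in a neighborhood of $W$. By \ref{quoted}(b), there is an
effective $\Delta\sim_{\bQ}c'A$ with $c'<2$ such that $(X,\Delta)$ is
lc and $W$ is its only lc center.

Take a log resolution $\pi:Y\to X$ of $(X,\Delta)$, choose $K_Y$ with
$\pi_*K_Y=K_X$, and put $E:=K_Y-\pi^*(K_X+\Delta)$. Consider the
divisor
$$N:=K_Y+\roundup{\pi^*(2A-\Delta)}=\roundup{\pi^*A+E}.$$
Since $2A-\Delta\sim_{\bQ}(2-c')A$ is ample, Kawamata--Viehweg
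vanishing gives $H^1(Y,N)=0$. By the Leray spectral sequence,
\begin{equation}\label{van}
H^1(X,\pi_*\OO_Y(N))=0.
\end{equation}

We claim that there is an exact sequence
\begin{equation}\label{seq}
0\longrightarrow\pi_*\OO_Y(N)\longrightarrow\OO_X(A)
\longrightarrow\OO_W(A|_W)\longrightarrow 0.
\end{equation}
First, $\pi_*N=A-\rounddown{\Delta}\leq A$, so $\pi_*\OO_Y(N)$ is a
subsheaf of $\OO_X(A)$. Over $X\setminus W$ all coefficients of $E$
are greater than $-1$. A local section $h$ of $\OO_X(A)$ there
satisfies $\operatorname{div}_Y(h)+\pi^*A\geq 0$, and hence
$$\operatorname{div}_Y(h)+N=
\roundup{\operatorname{div}_Y(h)+\pi^*A+E}\geq 0.$$
So the two sheaves agree on $X\setminus W$. Near $W$ the divisor $A$
is Cartier, so that
$$\pi_*\OO_Y(N)=\OO_X(A)\otimes\pi_*\OO_Y(\roundup{E}).$$
The last factor is the multiplier ideal of the lc pair $(X,\Delta)$,
which is the ideal of $W$. This proves the claim.

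By \eqref{van}, \eqref{seq} and $H^0(X,A)=0$, we get $H^0(W,A|_W)=0$.
Now choose a rational $\varepsilon$ with $0<\varepsilon<2-c'$, and
take $B_W$ as in \ref{quoted}(c). The divisor $A|_W$ is ample and
Cartier, and
$$A|_W-(K_W+B_W)\sim_{\bQ}(2-c'-\varepsilon)A|_W$$
is ample. As $\dim W\leq 2$, \ref{quoted}(d) gives
$H^0(W,A|_W)\neq 0$, a contradiction.
\end{proof}

\begin{cor}\label{local}
Let $X$ be a Fano 3-fold with $|-K_X|=\emptyset$, and let $\Sigma$ be
the locus where $K_X$ is not Cartier.
\begin{itemize}
\item[(1)] If $(X,D)$ is klt along $\Sigma$ for every effective
$D\sim_{\bQ}A$, then $X$ is exceptional and $\alpha(X)>1$.
\item[(2)] If $\alpha_P(X)\geq 2$ for all $P\in\Sigma$, then
$\alpha(X)\geq 2$.
\end{itemize}
\end{cor}
\begin{proof}
By Theorem \ref{key}, whenever $\lct(X,D)<2$ there is $P\in\Sigma$
with $\lct(X,D)=\lct_P(X,D)$. This gives (2) and the exceptionality
in (1). The inequality $\alpha(X)>1$ then follows from
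\ref{quoted}(a).
\end{proof}

\section{\bf Applications}

\begin{setup}\label{set}{\bf Set up for $X_{12,14}$.}
Let $x,y,z,s,t,u$ be coordinates of weights $2,3,4,5,6,7$. Let
$$X=\{F=G=0\}\subset\bP(2,3,4,5,6,7)$$
be quasi-smooth, where $\deg F=12$ and $\deg G=14$. Denote the
coordinate points by $P_x,\dots,P_u$. For a monomial $M$, we write
$M\in F$ if $M$ has non-zero coefficient in $F$. The symbol $\mm$
denotes the maximal ideal of the germ under discussion.

If $t^2\notin F$, then $P_t\in X$ and $dF$ vanishes at $P_t$, which
is impossible. Arguing in the same way at $P_z$ and $P_u$, we get
$$t^2,\ z^3\in F,\qquad u^2\in G.$$
In local computations we rescale so that these three coefficients are
$1$. In particular $P_z,P_t,P_u\notin X$. So a point $P\in X$ with
non-trivial stabilizer $\mu_r$ has $r\in\{2,3,5\}$. At such a point
$dF$ (resp. $dG$) only involves coordinates of weight congruent to
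$12$ (resp. $14$) modulo $r$. This gives the following description.

{\bf Case $r=2$.} Here $y=s=u=0$ at $P$. The forms $dF,dG$ only
involve $dx,dz,dt$. So $y,s,u$ are local coordinates on $V$, and $P$
has type $\frac12(1,1,1)$. An element of $R$ of even degree which
vanishes at $P$ has order at least $2$.

{\bf Case $r=3$.} Here $x=z=s=u=0$ and $y\neq 0$. The form $dF$ only
involves $dy,dt$, and $dG$ only involves $dx,ds$. So $z$, $u$ and one
of $x,s$ are local coordinates, and $P$ has type $\frac13(1,1,2)$.

{\bf Case $r=5$.} Here $P=P_s$, which always lies on $X$. The form
$dG$ is a multiple of $dz$, so $zs^2\in G$ and $\ord_Pz\geq 2$. The
form $dF$ only involves $dx,du$, so $su\in F$ or $xs^2\in F$. Thus
$y$, $t$ and one of $x,u$ are local coordinates, and $P$ has type
$\frac15(1,2,3)$.

These are isolated terminal singularities (there are $7$, $2$ and $1$
of them, by \cite[16.7]{IF}). Hence \ref{charts} applies, $X$ is
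$\bQ$-Fano, and
$$A^3=\frac{12\cdot 14}{2\cdot3\cdot4\cdot5\cdot6\cdot7}=\frac1{30},
\qquad |A|=\emptyset.$$
Every prime divisor lies in $|dA|$ for some $d\geq 2$. It follows
that $S_x:=\{x=0\}$ and $S_y:=\{y=0\}$ are prime, and that every
effective $D\sim_{\bQ}A$ has coefficients at most $\frac12$. The
divisor $\frac12S_x$ shows that
\begin{equation}\label{upper}
\alpha(X)\leq 2.
\end{equation}
\end{setup}

We first treat all quasi-smooth members.

\begin{prop}\label{mult}
Let $P$ be a singular point of $X$. Then $\mult_PD\leq 1$ for every
effective $D\sim_{\bQ}A$.
\end{prop}
\begin{proof}
We apply Lemma \ref{isol} in each case.
\medskip

{\bf Case $r=2$.} Suppose $x(P)\neq 0$, and choose $a,b\in\bC$ so
that $z-ax^2$ and $t-bx^3$ vanish at $P$. Both have order at least
$2$. The equations $y=s=z-ax^2=t-bx^3=0$ define an irreducible curve
through $P_u$ in the ambient space. Since $P_u\notin X$, it meets $X$
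in a finite set.

If $x(P)=0$, use $x,y,s$ instead. On $\{x=y=s=0\}$ the equations of
$X$ are $t^2+z^3=u^2+\gamma z^2t=0$ for some $\gamma\in\bC$, and they
define a finite set.

In both situations we may take $\theta=5$. With $S=S_y$, $d=3$ and
$e=1$, we get
$$\mult_PD\leq\max\Big\{\frac13,\ \frac{2\cdot5\cdot3}{30}\Big\}=1.$$

{\bf Case $r=3$.} On $\{x=z=s=0\}$ we have $G=u^2$, while $F$ is a
non-zero quadratic form in $y^2$ and $t$. So $x,z,s$ have finitely
many common zeros on $X$, and we may take $\theta=5$.

We check that $e:=\mult_PS_x\leq 2$. If $e>1$, then $dG$ is a
non-zero multiple of $dx$ at $P$, and $z,s,u$ are local coordinates.
Write $G|_{z=s=0}=u^2+xh$. Then $h(P)=\frac{\partial G}{\partial
x}(P)\neq 0$. So $x$ vanishes to order exactly $2$ along the $u$-axis
of $V$, and $e=2$. With $S=S_x$ we get
$$\mult_PD\leq\max\Big\{\frac e2,\ \frac{3\cdot5\cdot2}{30e}\Big\}=1.$$

{\bf Case $r=5$.} On $\{x=y=z=0\}$ we have $G=u^2$ and
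$F=t^2+\gamma su$ for some $\gamma\in\bC$. So $P$ is the only common
zero of $x,y,z$ on $X$. As $\ord_Pz\geq 2$, we may take $\theta=3$.

Again $e:=\mult_PS_x\leq 2$. Indeed, if $su\in F$, then $x$ is a
local coordinate. Otherwise $y,t,u$ are local coordinates,
$x,z\in\mm^2$, and the coefficient $\beta$ of $xs^2$ in $F$ is
non-zero. The equation $F=0$ then gives $\beta x\equiv-t^2$ modulo
$\mm^3$. With $S=S_x$ we get
$$\mult_PD\leq\max\Big\{\frac e2,\ \frac{5\cdot3\cdot2}{30e}\Big\}=1.$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $D\sim_{\bQ}A$ be effective and let $P$ be a singular point. The
map $V\to X$ is \'etale outside $P$, so $\tilde D$ has coefficients
at most $\frac12$. By Proposition \ref{mult} and Lemma \ref{one},
$(X,D)$ is klt at $P$. Now apply Corollary \ref{local}(1) and
\eqref{upper}.
\end{proof}

To reach the value $2$, we use one curve through each singular point.

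\begin{lem}\label{flag}
Let $X$ be general, and let $P$ be a singular point with stabilizer
$\mu_r$. After a graded change of coordinates, $P$ is the point shown
in the table below, and the listed coordinates $f,g$ satisfy:
\begin{itemize}
\item[(1)] the curve $\Gamma:=X\cap\{f=g=0\}$ is irreducible and
reduced;
\item[(2)] for $S:=X\cap\{f=0\}$, the germ $\tilde S$ is smooth, and
$\tilde\Gamma\subset\tilde S$ has the listed singularity.
\end{itemize}
\begin{center}
\begin{tabular}{c|c|c|c|l}
$r$ & $P$ & $f$ & $g$ & $\tilde\Gamma$ at $P$\\ \hline
$2$ & $P_x$ & $y$ & $z$ & multiplicity $2$\\
$3$ & $P_y$ & $x$ & $t$ & multiplicity $3$\\
$5$ & $P_s$ & $x$ & $z$ & a node with tangent cone $yt=0$
\end{tabular}
\end{center}
\end{lem}
\begin{proof}
Let $\mathcal P$ be the vector space of all pairs $(F,G)$. Let
$\mathcal P_r\subset\mathcal P$ be the subspace of pairs vanishing at
the point in row $r$. It has codimension $2,1,0$ for $r=2,3,5$
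respectively.
\medskip

{\bf Step 1}. Condition (1) holds on a dense open subset of
$\mathcal P_r$.

Over the open set where $f,g,F,G$ is a regular sequence, the curves
$\Gamma$ form a flat projective family. In such a family geometric
integrality is an open condition (\cite[12.2.4]{EGA}). So one example
for each $r$ is enough, and it need not be quasi-smooth. We take:
$$\begin{array}{c|l|l|l}
r & F & G & \text{plane model}\\ \hline
2 & su+t^2 & u^2+x^2s^2-x^4t & su+(s^2+u^2)^2\\
3 & su+z^3 & u^2+y^3s+zs^2 & z^6+s^3+zs^4\\
5 & su+t^2+y^4 & u^2+yst & yt+(t^2+y^4)^2
\end{array}$$
In these three cases $\Gamma$ meets $\{x=0\}$, $\{ys=0\}$ and
$\{s=0\}$, respectively, in a finite set. On the complement we set
$x=1$, $y=1$ or $s=1$, and eliminate $t$, $u$ or $u$. This presents
the complement as a finite quotient of an open subset of the plane
curve in the last column.

None of these three polynomials is divisible by a variable. The
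Newton polygon of each is a triangle with an edge of lattice length
one. Such a triangle is not a Minkowski sum of two lattice polytopes
of positive dimension, so the polynomials are irreducible. A complete
intersection curve has no isolated or embedded points. Hence $\Gamma$
is integral in each example.
\medskip

{\bf Step 2}. The choice of $X$.

Let $U_r\subset\mathcal P_r$ be the dense open set where (1) holds,
$su\in F$ and $y^3s,\,yst\in G$. We may assume $z^2t\in G$. Then
every point with $r=2$ has $x\neq0$, so it is moved to $P_x$ by a
substitution $z\mapsto z+ax^2$, $t\mapsto t+bx^3$. Similarly, every
point with $r=3$ is moved to $P_y$ by a substitution
$t\mapsto t+ay^2$. For $r=5$ no substitution is needed.

In each case the dimension of the group of substitutions equals the
codimension of $\mathcal P_r$. So the translates of
$\mathcal P_r\setminus U_r$ sweep out a set of dimension less than
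$\dim\mathcal P$. Hence, for a general $X$ and each of its singular
points, we have $(F,G)\in U_r$ after the substitution.
\medskip

{\bf Step 3}. Condition (2) holds if $X$ is quasi-smooth and
$(F,G)\in U_r$.

Let $r=2$. Then $s,u$ are coordinates on $\tilde S=\{y=0\}$, and
$z,t\in\mm^2$. Modulo $\mm^4$, the equations $F=G=0$ read
$$a_1z+b_1t+q_1(s,u)\equiv 0,\qquad a_2z+b_2t+q_2(s,u)\equiv 0,$$
where $q_1,q_2$ are quadratic forms and $a_1b_2-a_2b_1\neq 0$ by
quasi-smoothness. We have $su\in q_1$, $u^2\notin q_1$ and
$u^2\in q_2$. So $q_1,q_2$ are linearly independent, and
$z|_{\tilde S}$ has order $2$.

Let $r=3$. As $y^3s\in G$, the functions $z,u$ are coordinates on
$\tilde S=\{x=0\}$, and $s,t\in\mm^2$ there. The equation $G=0$ gives
$s\equiv q(z,u)$ modulo $\mm^3$, for a quadratic form $q$ with
$u^2\in q$. The equation $F=0$ then gives
$$\delta t\equiv-(\gamma u+\beta z)q-z^3 \pmod{\mm^4}.$$
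Here $\delta\neq0$, $\gamma\neq 0$ and $\beta$ are the coefficients
of $y^2t$, $su$ and $yzs$ in $F$. The right side contains $u^3$, so
$t|_{\tilde S}$ has order $3$.

Let $r=5$. As $su\in F$, the functions $y,t$ are coordinates on
$\tilde S=\{x=0\}$, and $z,u\in\mm^2$ there. Since $yst\in G$, the
equation $G=0$ shows that $z$ is a non-zero multiple of $yt$ modulo
$\mm^3$.
\end{proof}

\begin{prop}\label{two}
Let $X$ be general. Then $\alpha_P(X)\geq 2$ at every singular point
$P$.
\end{prop}
\begin{proof}
Take $f,g,S,\Gamma$ from Lemma \ref{flag}, and put $a:=\deg f$,
$b:=\deg g$. Let $D\sim_{\bQ}A$ be effective. We must show that
$(V,2\tilde D)$ is lc at $P$.

This holds for $D=\frac1aS$, since $\tilde S$ is smooth and
$a\geq 2$. By convexity we may therefore assume that the prime
divisor $S$ is not a component of $D$. By inversion of adjunction it
is enough to show that $(\tilde S,2\tilde D|_{\tilde S})$ is lc at
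$P$.

The effective 1-cycles $D\cdot S$ and $\frac1b\Gamma$ both have
$A$-degree $\frac a{30}$. So either they are equal, or $D\cdot S$ is
a convex combination of $\frac1b\Gamma$ and an effective 1-cycle
$\Omega$ on $S$ with
$$A\cdot\Omega=\frac a{30},\qquad
\Gamma\not\subset\operatorname{Supp}\Omega.$$
In all three cases $\frac2b\tilde\Gamma$ has multiplicity $1$, so
$(\tilde S,\frac2b\tilde\Gamma)$ is lc. It remains to show that
$(\tilde S,\Delta)$ is lc at $P$, where $\Delta:=2\tilde\Omega$.

Put $m:=\mult_P\Delta$. Since $\Gamma$ is irreducible, $g$ vanishes
on no component of $\Omega$. Thus \eqref{bez} gives
\begin{equation}\label{int}
m\cdot\mult_P\Gamma\leq(\Delta\cdot\tilde\Gamma)_P\leq\frac{2rab}{30}.
\end{equation}
If $r=2$ or $3$, then $ab=12$ and $\mult_P\Gamma=r$. So
$m\leq\frac45$, and $(\tilde S,\Delta)$ is lc at $P$.

Let $r=5$. Now \eqref{int} reads
$$2m\leq(\Delta\cdot\tilde\Gamma)_P\leq\frac83.$$
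Suppose that $(\tilde S,\Delta)$ is not lc at $P$. Then
$1<m\leq\frac43$. Let $S'\to\tilde S$ be the blow-up of $P$, with
exceptional curve $E$ and strict transforms $\Delta'$, $\Gamma'$. The
pair $(S',\Delta'+(m-1)E)$ is not lc at some point $Q\in E$. Hence
$$\mult_Q\Delta'>2-m\geq\frac m2.$$
As $\Delta'\cdot E=m$, at most one point of $E$ has this property.
Since $\Delta$ is $\mu_5$-invariant, $Q$ is fixed by $\mu_5$.

The group $\mu_5$ acts on $(y,t)$ with the distinct weights $(3,1)$.
So its only fixed points on $E$ are the directions $y=0$ and $t=0$.
By Lemma \ref{flag}, both lie on $\Gamma'$. Therefore
$$(\Delta\cdot\tilde\Gamma)_P\geq 2m+\mult_Q\Delta'>m+2>3,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Combine Proposition \ref{two}, Corollary \ref{local}(2) and
\eqref{upper}.
\end{proof}

\begin{exmp}\label{special}
Take $F=xs^2+x^6+y^4+z^3+t^2$, and let $G$ be general. The affine
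hypersurface $\{F=0\}$ is singular only along the $u$-axis, and
$P_u\notin X$. On $\{F=0\}$, the only common zeros of the monomials
$x^7,u^2,zs^2,z^2t,y^2z^2,y^3s$ are $P_s$ and the two points with
$r=3$. The forms $dF$ and $dG$ are independent at these three points.
So $X$ is quasi-smooth by Bertini's theorem.

At $P_s$ the functions $y,t,u$ are local coordinates, $z\in\mm^2$,
and
$$x(1+x^5)=-(y^4+z^3+t^2).$$
Give $y,t,u$ the weights $3,6,2$. Then $z$ has weighted order at
least $4$, so $x$ has weighted order at least $12$. Hence
$\lct(X,S_x)\leq\frac{3+6+2}{12}$, and
$$1<\alpha(X)\leq\frac{11}{6}.$$
\end{exmp}

\section{\bf Appendix: Higher dimensions}

Here we finish the proof of Corollary \ref{all}. Let $n\geq 4$. Choose
weights $a_0\leq\dots\leq a_n$ as follows, and put $a:=\sum a_i-1$.
$$\begin{array}{c|l|c}
n & a_0,\dots,a_n & a\\ \hline
4 & 3,4,5,7,12 & 30\\
5 & 3,3,4,5,6,10 & 30\\
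6 & 3,3,4,4,5,6,6 & 30\\
7 & 3,3,3,4,4,4,5,5 & 30\\
\geq 8 & 3,3,3,3,3,4,4,4,4\ \text{ and $n-8$ copies of } 6 & 6n-18
\end{array}$$
Let $f:=\sum x_i^{2a/a_i}$ if $n\geq 5$, and
$f:=x_0^{20}+x_1^{15}+x_2^{12}+x_1x_3^8+x_4^5$ if $n=4$. The only
critical point of $f$ is the origin. So
$$X_n:=\{w^2=f\}\subset\bP(a_0,\dots,a_n,a)$$
is quasi-smooth of dimension $n$.

\begin{lem}\label{term}
The variety $X_n$ is $\bQ$-Fano, and it satisfies the assumptions in
the first paragraph of \ref{charts}.
\end{lem}
\begin{proof}
Let $\zeta=e^{2\pi ik/r}$, with $r>1$ and $\gcd(k,r)=1$, fix a point
of $\hat X_n\setminus\{0\}$. Then $r$ divides some $a_i$. The
eigenvalues of $\zeta$ on the tangent space of $\hat X_n$ are
$\zeta^b$, where $b$ runs over the list $a_0,\dots,a_n,a$ with one
entry congruent to $2a$ modulo $r$ removed. The removed entry is
divisible by $r$, except for $(n,r)=(4,7)$, where it is $4$. By the
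Reid--Tai criterion \cite[4.11]{YPG}, $X_n$ is terminal if the sum of
fractional parts $\sum_b\{kb/r\}$ always exceeds $1$. This inequality
also excludes reflections, so it implies that the action is free in
codimension one.

If $n\geq 7$, then more than $r$ of the $a_i$ are not divisible by
$r$, and the inequality follows. If $n\leq 6$, then at least three
entries $b$ are not divisible by $r$, and two of these have sum
divisible by $r$:
$$\begin{array}{c|c|c|c|c|c|c}
r & 2,4 & 3 & 5 & 6 & 7 & 10\text{ or }12\\ \hline
n=4 & 3+5 & 4+5 & 3+7 & 5+7 & 5+30 & 5+7\\
n=5 & 3+5 & 4+5 & 4+6 & 3+3 & & 4+6\\
n=6 & 3+5 & 4+5 & 4+6 & 3+3 & &
\end{array}$$
These two entries contribute exactly $1$, and the third contributes a
positive amount. So $X_n$ is terminal. The remaining assertions
follow from \ref{charts}.
\end{proof}

The following estimate is a variant, for double covers, of the
multiplicity bound of Johnson and Koll\'ar \cite{JK}.

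\begin{prop}\label{high}
For all $n\geq 4$, one has $\alpha(X_n)\geq\frac32$.
\end{prop}
\begin{proof}
Every effective $D\sim_{\bQ}A$ has the form $\frac1m\{g=0\}$ with
$0\neq g\in R_m$. Locally $\hat X_n\setminus\{0\}$ is the product of
a chart $V$ and a disc, compatibly with $\{g=0\}$. So it suffices to
show that $\ord_Pg\leq\frac{2m}3$ at each point
$P\in\hat X_n\setminus\{0\}$.

Let $\sigma$ be the involution $w\mapsto-w$, and let $Q\in\bC^{n+1}$
be the image of $P$ under the double cover. The norm
$h:=g\cdot\sigma^*g$ is a non-zero polynomial in $x_0,\dots,x_n$ of
weighted degree $2m$. All weights are at least $3$, so its ordinary
degree is at most $\frac{2m}3$. Hence $\ord_Qh\leq\frac{2m}3$.

If $f(Q)\neq0$, the cover is \'etale at $P$, and
$\ord_Pg\leq\ord_Qh$. If $f(Q)=0$, then $f$ is a local coordinate at
$Q$, the cover is given by $f=w^2$, and $\sigma$ fixes $P$. Thus
$2\ord_Pg=\ord_Ph\leq2\ord_Qh$, which gives the same bound.
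\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
For $n\leq 2$, a $\bQ$-Fano variety is $\bP^n$, which is not
exceptional. For $n=3$ use Theorem \ref{main}. For $n\geq 4$ use
Lemma \ref{term} and Proposition \ref{high}.
\end{proof}

\end{document}
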